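\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ba}{\bar\alpha}
\newcommand{\tk}{\tilde k}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\epsilon}

\title{\bf The discontinuous SD oscillator with constant excitation and van der Pol damping: Multiplicity of limit cycles and a damping-dependent threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\ddot x+\delta(x^2+b)\dot x+x-{\rm sgn}(x)-a=0$ for $a>1$, where there is a single equilibrium. We prove that for every $\delta>0$ it has at most three limit cycles counted with multiplicity. Cen, Chen, Tang and Wang stated the bound three for distinct cycles, together with a bifurcation diagram in which a constant $a_0$ separates uniqueness from coexistence of cycles. Both statements rest on a continuation from small $\delta$. We show that no such constant exists, so that continuation is not valid. The true threshold $a_0(\delta)$ is bounded, is at least $7/5$ for small $\delta$, and tends to an explicitly characterized number $a_\infty<6/5$ as $\delta\to\infty$. Our proof of the upper bound treats all values of $\delta$ directly.
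\end{abstract}

\section{Introduction and main results}

Switching forces arise in many mechanical models, and a single switching line can change the number of self-sustained oscillations. A standard example is the smooth and discontinuous (SD) oscillator of Cao et al.\ \cite{Cao06}, which describes the snap-through of a shallow elastic arch. In its discontinuous limit, with van der Pol damping and a constant load $a$, it reads
\begin{equation}\label{SD}
\dot x=y,\qquad \dot y=-\delta(x^2+b)y-x+{\rm sgn}(x)+a .
\end{equation}
The unloaded oscillator was studied in \cite{Chen,CLT}, and the case $0<a\le1$ in \cite{CTW}. We consider the region
\[
\mathcal G=\{(a,b,\delta):a>1,\ b\in\mathbb R,\ \delta>0\},
\]
in which $(a+1,0)$ is the only equilibrium. A limit cycle is \emph{crossing}, \emph{grazing} or \emph{small} according as it crosses, touches or misses the line $x=0$.

Cen, Chen, Tang and Wang \cite{CCTW} located the Hopf and grazing bifurcations in $\mathcal G$ and analysed the first Melnikov function, which governs small $\delta$. Their Theorems 1.1 and 1.2 assert that there are at most three limit cycles, and that there is a constant $a_0>1$ with the following property. For every $\delta>0$, three cycles occur for suitable $b$ if $a<a_0$, and the cycle is unique if $a>a_0$. The passage from small to arbitrary $\delta$ is \cite[Lemma 3.19]{CCTW}. It moves two rotation parameters alternately and requires the decrements of $\delta$ to have an infinite sum. This can fail when the cycles coalesce, and Theorem \ref{mr2} below shows that the conclusion of that lemma is false. Thus the bound three also needs a different proof. We give one, and it counts multiplicities.

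The multiplicity of a crossing cycle is its order as a fixed point of the analytic return map. For a small or grazing cycle, multiplicity and hyperbolicity refer to the analytic field that governs $x>0$.

\begin{thm}\label{mr1}
Let $(a,b,\delta)\in\mathcal G$. System \eqref{SD} has no closed orbits if $b\ge-(a+1)^2$. If $b<-(a+1)^2$, the following statements hold.
\begin{description}
\item[(a)] There are at most three closed orbits counted with multiplicity. At most one of them is small or grazing, and such a cycle is hyperbolic and stable.
\item[(b)] The closed orbits consist of one hyperbolic stable cycle; or one stable triple cycle; or one double cycle and one hyperbolic stable cycle; or three hyperbolic cycles, of which only the middle one is unstable.
\item[(c)] If $b\le-\frac53(a+1)^2$, the limit cycle is unique, hyperbolic and stable.
\end{description}
\end{thm}

The nonexistence statement and the uniqueness of small cycles are in \cite{CCTW}; we include short proofs. Part {\bf(c)} replaces the constant $3$ of \cite[Theorem 1.1]{CCTW} by $5/3$.

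Let $a_0(\delta)$ be the supremum of those $a>1$ for which, for some $b$, system \eqref{SD} has a limit cycle that is not both hyperbolic and stable. Put $a_0(\delta)=1$ if there is no such $a$. For $0<q\le1$ and $0\le r\le1$ define
\begin{equation}\label{sdi}
\mathcal J(q,r)=\int_0^r\frac{(1-x^2)^2}{x+q}\dd x-\int_0^{X(r)}(x+1)(x^2-1)\dd x,\qquad X(r)=\frac{r+\sqrt{12-3r^2}}2 .
\end{equation}
The equation $\max_r\mathcal J(q,r)=0$ has a unique root $q_\infty$ (see section 4). Put $a_\infty=(1+q_\infty)/(1-q_\infty)$; numerically $a_\infty\approx1.16$.

\begin{thm}\label{mr2}
\begin{description}
\item[(a)] The function $a_0$ is bounded. If $a>a_0(\delta)$ and $b<-(a+1)^2$, system \eqref{SD} has exactly one limit cycle.
\item[(b)] For $a=7/5$ and all small $\delta$, there are three hyperbolic limit cycles for some $b$. Hence $a_0(\delta)\ge7/5$ for small $\delta$.
\item[(c)] We have $\lim_{\delta\to\infty}a_0(\delta)=a_\infty$ and $1<a_\infty<6/5$. For each $a\in(1,a_\infty)$ and all large $\delta$, there are three hyperbolic limit cycles for some $b$.
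\end{description}
\end{thm}

\begin{rem}
Part {\bf(b)} shows that the bound three is sharp, and that a constant $a_0$ as in \cite{CCTW} would be at least $7/5$. Part {\bf(c)} shows that it would be less than $6/5$. So no such constant exists.
\end{rem}

We compare the two halves of an orbit at equal width. These coordinates, and the transport of their derivatives along an orbit, come from OpenAI's work on quintic Li\'enard systems \cite{OA}; see also \cite{CCT,Feng}. The bounds in those papers assume a continuous restoring force and do not apply here. The comparison functions in Lemma \ref{left} are exact for linear systems, and were suggested by the description of linear half-maps in \cite{CF}. The function \eqref{sdi} is a slow divergence integral in the sense of \cite{DRs}.

Section 2 introduces the half-orbits and treats small and grazing cycles. Section 3 is devoted to crossing cycles. The theorems are proved in section 4, and section 5 states what remains open.

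\section{Half-orbits and noncrossing limit cycles of system \eqref{SD}}

Dividing $x$ and $y$ by $a+1$ gives
\begin{equation}\label{sc}
\dot x=y,\qquad \dot y=-\mu(x^2-\beta)y-g(x),\qquad g(x)=\begin{cases}x-1,&x>0,\\ x-q,&x<0,\end{cases}
\end{equation}
where $\mu=\delta(a+1)^2$, $\beta=-b/(a+1)^2$ and $q=(a-1)/(a+1)\in(0,1)$. Put
\[
\e=\beta-1,\qquad f_0=\mu\beta,\qquad \Lambda=f_0/q,\qquad F(x)=\mu(x^3/3-\beta x),\qquad [t]^+=\max\{t,0\}.
\]
The equilibrium is a source for $\beta>1$, and all orbits are positively bounded \cite[Lemmas 2.1 and 2.2]{CCTW}. We assume $\beta>1$ unless stated otherwise.

An \emph{arc} is an orbit segment with both ends on a vertical line, its \emph{base}, which meets $y=0$ once, at its \emph{tip}. The base is $x=0$ unless stated otherwise. We use the following coordinate $z$ and function $f$:
\[
\begin{array}{lll}
\text{right arcs (subscript $+$):}& z=x-1,& f(z)=\mu(z^2+2z-\e),\\
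\text{left arcs (subscript $-$):}& z=q-x,& f(z)=\mu(\beta-(z-q)^2).
\end{array}
\]
The tip is at $z=R>0$, and the branches are $y=u>0$ and $y=-v<0$. \emph{A prime denotes $-\mathrm d/\mathrm dz$ along an arc}, that is, differentiation from the tip towards the base. On both sides
\begin{equation}\label{uv}
u'=f+z/u,\qquad v'=-f+z/v .
\end{equation}
Put
\[
\ell=u+v,\quad m=u-v,\quad \Pi=uv,\quad N=\frac\ell\Pi,\quad \eta=\frac m\Pi,\quad \xi=m\eta,\quad M=\frac{\ell m}2,\quad K=\int_z^RfN\dd z .
\]
Let $s$ be $R$, or any parameter of the arcs that increases regularly with $R$. Then $u_s,v_s>0$, so all quantities are functions of $z$ and the \emph{width} $\ell$. Write $D=\ell\,\partial_\ell$ and
\begin{gather*}
\alpha=u_\ell,\quad \ba=v_\ell=1-\alpha,\quad k=K_\ell,\quad j=\frac\alpha v-\frac\ba u,\quad \tk=k-j+\eta,\quad \Xi=j\Pi,\quad \zeta=jm,\\
n=\frac{\alpha v}u+\frac{\ba u}v,\qquad \omega=\frac{\alpha\ba\ell^2}\Pi,\qquad d=\frac{2j}\eta-2-n\quad(\text{if }m>0),\qquad \lambda=\frac fz,\\
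Q=zk-f,\qquad S=zj-f,\qquad H=k+\frac{zQ}\Pi,\qquad I=j-\eta+\frac{zS}\Pi .
\end{gather*}
We abbreviate $\lambda(R)$ to $\lambda_R$. At the base, $\lambda=f_0$ for right arcs and $\lambda=\Lambda$ for left arcs.

\begin{lm}\label{id}
We have $e^K=u\alpha/(v\ba)=(1+ju)/(1-jv)$, $1+\zeta>0$, and
\begin{gather}
\omega=(1+ju)(1-jv)=1-\Xi(j-\eta),\qquad n=1-m(j-\eta),\label{a1}\\
n-\omega=\Pi(j-\eta)^2,\qquad \xi(d+\omega)=1-n^2,\label{a2}\\
D\Pi=(1+n)\Pi,\quad D\eta=d\eta,\quad Dj=\omega(k-j),\quad M_\ell=\Xi,\quad \alpha_\ell=\alpha\ba\tk,\label{w1}\\
D\Xi=\Pi\big((1+n-\omega)j+\omega k\big),\qquad D(\Pi I)=\omega\Pi(H-I),\label{w2}\\
N_{\ell\ell}=\frac{2\alpha^2}{u^3}+\frac{2\ba^2}{v^3}+\alpha\ba\tk\Big(\frac1{v^2}-\frac1{u^2}\Big)=\frac{\nu}{\ell\Pi},\qquad \nu:=2n(1+n)+\omega(n-3+km).\label{w3}
\end{gather}
Along an arc,
\begin{gather}
\ell'=zN,\quad m'=2f-z\eta,\quad M'=f\ell,\quad \Pi'=z(1+n)+mS,\quad \ell_s'=-\frac{zn}\Pi\ell_s,\label{t1}\\
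k'=\frac{nQ}\Pi,\qquad j'=-\frac{(1+\zeta)S}\Pi,\qquad (K-j\ell)'=\zeta NS,\label{t2}\\
(Q\ell_s)'=(f_z-k)\ell_s,\qquad (\Xi\ell_s)'=f\ell_s,\qquad ((k-\lambda)\ell_s)'=\lambda_z\ell_s,\label{t3}\\
\Pi I'=zf_z-\big(z(3+\xi)+mS\big)I,\qquad H'=\frac z\Pi(f_z-H)-Q\eta I.\label{t4}
\end{gather}
Near the tip, $\ell\ell_s$ has a positive limit and, with $\kappa=\lambda_z/z$,
\begin{equation}\label{tip}
\eta=\tfrac23\lambda+O(\ell^2),\qquad j=\lambda+\tfrac1{12}\kappa\ell^2+O(\ell^4),\qquad k=\lambda+\tfrac14\kappa\ell^2+O(\ell^4).
\end{equation}
These expansions may be differentiated. In particular $H\to f_z$ and $I\to f_z/3$ at the tip.
\end{lm}

\begin{proof}
By \eqref{uv}, $(\ln u_s)'=-z/u^2$ and $(\ln v_s)'=-z/v^2$. So $\ln(uu_s/vv_s)$ has derivative $fN$, and it vanishes at the tip. This is the formula for $e^K$. The definition of $j$ gives $\alpha=v(1+ju)/\ell$ and $\ba=u(1-jv)/\ell$, whence $1+\zeta=\alpha u/v+\ba v/u$. Formulas \eqref{a1}--\eqref{w3} follow by substitution and by differentiating these relations in $\ell$; note that $N_\ell=-n/\Pi$. Formulas \eqref{t1}--\eqref{t4} follow from \eqref{uv}, $K'=fN$ and the rule
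\begin{equation}\label{comm}
(X_\ell)'=(X')_\ell+znX_\ell/\Pi .
\end{equation}
Near the tip, the exchange of the ends of an arc is an analytic involution. Hence $m$ and $K/\ell$ are analytic in $(z,\ell^2)$. The coefficients in \eqref{tip} are read off from \eqref{t1} and \eqref{t2}.
\end{proof}

At the base, the widths of left arcs fill $(0,\infty)$. Those of right arcs fill an open half-line, if right arcs exist. Crossing cycles correspond to zeros of the analytic function $m_+(\ell)-m_-(\ell)$, with the same multiplicities. Orbits move inwards where this function is positive, and the multiplier of a cycle is $e^{K_--K_+}$. Since $z/f$ is bounded for large $z$, \eqref{uv} shows that $v_+$ and $u_-$ are bounded. Hence
\begin{equation}\label{inf}
m_+>0>m_-\quad\text{for large }\ell .
\end{equation}

\begin{lm}\label{sign}
\begin{description}
\item[(a)] Along a left arc, $Q<0$ and $k$ decreases from $\lambda_R$. If $\lambda_R>0$, then also $m>0$, $\lambda_R<j<\lambda$ and $K<j\ell$.
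\item[(b)] Along a right arc, $Q$ and $S$ are positive for $0\le z<R$, and each changes sign at most once. At the base $k\ge\min\{\lambda_R,f_0\}$, and $k>f_0$ if $\lambda_R>f_0$. If $j>f_0$ at the base, then $\lambda_R>f_0$ and $j>f_0$ along the arc.
\item[(c)] If a right arc has $m>0$ at the base, then $m>0$ along it, and $K>j\ell>0$ wherever $S\ge0$. Moreover $(R+1)^2\ge3\beta$.
\item[(d)] If two arcs have the same $u$ and $v$, and $K_+>j_+\ell>0$, $0<K_-<j_-\ell$, then $j_+>j_-$ and $K_+>K_-$.
\end{description}
\end{lm}

\begin{proof}
We have $\lambda_z<0$ on left arcs, and $\lambda_z>0$ for $z\ne0$ on right arcs. So {\bf(a)} and the signs of $Q,S$ for $z\ge0$ follow from \eqref{t1}--\eqref{t3}. At a zero of $Q$ or $S$ with $z<0$, its derivative is $z\lambda_z<0$. The rest of {\bf(b)} follows from \eqref{t2}, because $\lambda>f_0$ for $-1<z<0$.

In {\bf(c)}, $M'=f\ell$ is first positive and then negative, so $m>0$ throughout. While $S\ge0$ and $j>0$, the function $K-j\ell$ increases from $0$. Thus $j$ cannot reach $0$, where $K$ would vanish.

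Suppose that $F(R+1)<0$. We compare points with equal values of $F$, as in \cite{DR} and \cite[Lemma 3.5]{CCTW}. For $F(\sqrt\beta)<w\le F(R+1)$ let $0<x_1<\sqrt\beta<x_2$ solve $F(x)=w$. As functions of $w$, both $u(x_1)^2-u(x_2)^2$ and $v(x_1)^2-v(x_2)^2$ satisfy linear equations with the forcing term
\[
2\mu(z_2-z_1)(z_1z_2+\e)/|f(z_1)f(z_2)|,\qquad z_i=x_i-1 .
\]
This term changes sign at most once, from positive to negative. Both functions start at $0$ and end nonnegative, so they are nonnegative. Hence $M=\int f\ell\dd z\le\int(\ell(x_2)-\ell(x_1))\dd w\le0$, a contradiction.

For {\bf(d)}, the function $\ln\frac{1+ju}{1-jv}-j\ell$ of $j$ vanishes at $0$. Its derivative is $j\big(\frac{v^2}{1-jv}-\frac{u^2}{1+ju}\big)$, and the bracket is increasing. So for $j>0$ it can change sign only from negative to positive.
\end{proof}

The next lemma is Filippov's classical comparison; see \cite{ZDHD}. Let $G(x)=\int_1^xg$, and let $F_\pm(G)$ be the values of $F$ at the points $x\gtrless1$ with potential $G$. For $G=z^2/2\le1/2$,
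\begin{equation}\label{Fpm}
F_+-F_-=2\mu z(z^2/3-\e).
\end{equation}

\begin{lm}\label{fil}
Let $\beta\in\mathbb R$, and let $\bar G$ be the smaller of the values of $G$ at the two tips of a closed orbit. Then $F_+-F_-$ has a zero in $(0,\bar G]$.
\end{lm}

\begin{proof}
Put $Y=y+F(x)$. The parts $x\gtrless1$ of the orbit solve $\mathrm dY/\mathrm dG=1/(F_\pm-Y)$, with the same two initial values at $G=0$. If $F_->F_+$ on $(0,\bar G]$, comparison gives $Y_-\le Y_+$ for the upper branches and for the lower branches. At $\bar G$ this yields $F_-\le Y_-\le Y_+\le F_+$, using the upper branches if the right tip is reached and the lower ones otherwise. This is absurd. The other case is symmetric.
\end{proof}

\begin{pro}\label{small}
There are no closed orbits for $\beta\le1$. For $\beta>1$ there is at most one closed orbit in $x\ge0$. It is hyperbolic, and it attracts from both sides even when it is grazing.
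\end{pro}

\begin{proof}
Let $\beta\le1$. Then $F_+>F_-$ for $G\le1/2$ by \eqref{Fpm}, and $F_+>F(2)\ge2\mu/3\ge F_-$ for $G>1/2$. Lemma \ref{fil} applies.

Let $\beta>1$. Cut a closed orbit in $x\ge0$ by a line $x=c<1$ so close to $1$ that $S>0$ along the right part. The left part satisfies \eqref{uv} with the left data for $q=1$, and has $f>0$. The sign arguments of Lemma \ref{sign} apply with this base and give $K_+>K_-$. So every such orbit is hyperbolic and stable, and there is at most one.

If it is grazing, then $K_-\to0$ as $\ell\to0$, while $K_+$ has a positive limit. Since $\mathrm d(v^2)/\mathrm d(u^2)=e^{-K}$, we get $v_+<v_-$ for equal small $u$. Thus nearby crossing orbits move inwards.
\end{proof}

\section{Crossing limit cycles of system \eqref{SD}}

We need an upper bound for $k_\ell$ on left arcs and a lower bound on right arcs. At the base of an arc on either side, put
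\[
c=(\Lambda/k-1)/\Pi .
\]

\begin{lm}\label{left}
Let a left arc have $k\ge f_0$ at the base. Then, at the base,
\[
c\ge q^{-2},\qquad c_\ell\ge0,\qquad k_\ell<0,\qquad 1-\omega\le f_0^2 .
\]
\end{lm}

\begin{proof}
By Lemma \ref{sign}, $f_0\le k<\lambda_R<j<\lambda$, $f>0$ and $m>0$ along the arc.

\emph{Step 1.} Since $f_z\le0$, \eqref{t4} gives $I\le0$. Then $(\ell(H-f_z))'=\ell(f_{zz}-Q\eta I)\le0$, so $H\le f_z\le0$. With $k_0=zf/(z^2+\Pi)$, the inequalities $H\le0$ and $I\le0$ read
\begin{equation}\label{k0}
k\le k_0,\qquad j-\eta\le k_0(1-\eta/\lambda).
\end{equation}
The first gives $c\ge q^{-2}$. The second gives $1-\omega=\Xi(j-\eta)\le\lambda\Pi k_0\le f^2$.

\emph{Step 2.} Let $L=\lambda/\eta$ and $C=f^{-2}-zf_zf^{-3}$. The function $C$ decreases along the arc, and $\lambda'=zC\lambda^3$. Lemma \ref{id} gives
\begin{gather*}
\tfrac\Pi z\eta'=(2+\xi)\lambda-(3+\xi)\eta,\quad \tfrac\Pi zn'=n^2-1+(2\eta-\lambda)md,\quad \tfrac\Pi z\tk'=n\tk+\eta(d-n),\\
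\tfrac\Pi zL'=L\big(\xi(CL^2-L+1)+3-2L\big).
\end{gather*}
As $L=3/2$ at the tip, the last equation shows that $L>1$. It is also a linear equation for $L-3/2$ whose forcing term has the sign of $C-2/9$. So once $L<3/2$, we have $C<2/9$ and $L<3/2$ from then on. Now $d$ has the sign of $\ln(\alpha v^2/\ba u^2)$, which vanishes at the tip and has derivative $zN\eta(3-2L)$. Consequently
\begin{equation}\label{od}
d>0\quad\Longrightarrow\quad L<3/2\ \text{ and }\ f^2>9/2 .
\end{equation}
The function $E=k\eta-\lambda\tk$ vanishes at the tip and satisfies
\[
E'=\frac z\Pi(C\lambda^2\Pi-1-\zeta)E+\frac\eta z\Big(\frac k\lambda f_z-H\Big).
\]
The last term is nonnegative by Step 1, so $E\ge0$. Hence $j-\eta\ge k(1-1/L)>0$ and $0<\omega\le n<1$.

\emph{Step 3.} Put $W=Dk-(1+n)k(k-j)/\eta$. By \eqref{comm}, $\Pi(Dk)'=z(1+2n)Dk-\nu Q$. Together with the equations of Step 2, this gives
\begin{gather*}
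\Big(\frac{W\ell_s^2}\ell\Big)'=-\frac{z\ell_s^2}{\ell\Pi\eta}\,EB,\\
B=\xi(d-\omega)+n(1+n)\ \text{with the sign of its first term reversed, plus a multiple of }k,
\end{gather*}
namely
\[
B=\xi(\omega-d)+n(1+n)+\frac k\eta\big((1+n)(2+\xi)+\xi d\big).
\]
By \eqref{tip}, $W=O(\ell^4)$ at the tip. We show in Step 4 that $B\ge0$. Then $W\le0$, and $E\ge0$ gives
\[
Dk\le(1+n)k(k-j)/\eta\le-(1+n)k(1-k/\lambda)<0 .
\]
At the base, the resulting bound on $Dk$ is exactly $c_\ell\ge0$.

\emph{Step 4.} Suppose that $B<0$ at $z_1$. In this step unmarked quantities outside integrals and differential equations are taken at $z_1$. The coefficient of $k/\eta$ in $B$ is positive, because $\xi d>-\xi n$. Hence $d>0$, and \eqref{od} applies. Put $\varsigma=\xi/(2+\xi)$. By \eqref{a2}, $\xi d<1-n^2$ and $\xi n>(1-n)^2$. So $B<0$ implies
\begin{equation}\label{fail}
f_0m\le km<\varsigma(1-2n)\le\varsigma^2 .
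\end{equation}
In particular $km<1-n$, that is, $k<j-\eta$. By \eqref{k0} and $L<3/2$,
\begin{equation}\label{third}
k<k_0/3 .
\end{equation}
We show that $f$ is too nearly constant on $[z_1,R]$ for this to hold.

Let $f_1=f(z_1)>3/\sqrt2$, $h=f_1-f(R)$ and $\bar f=f_1-h/2$. Since $L>1$, we have $m'\ge f$, and the concavity of $f$ gives $R-z_1\le m/\bar f$. Also $z_1<f_1m/\xi<\varsigma(1-\varsigma)/2$. Using $\mu,f_1\le f_0$ and \eqref{fail}, we get
\[
h\le\mu(R-z_1)(R+z_1)<\frac{\varsigma^3}{\bar f}\Big(\frac\varsigma{f_1\bar f}+1-\varsigma\Big).
\]
From $\bar f\ge f_1/2$ this gives $h<8/(9f_1)<0.42$. So $\bar f>1.91$ and $f_1\bar f>4$. Inserting these bounds again gives
\[
h<2/15,\qquad R<\varsigma^2/4+\varsigma(1-\varsigma)/2\le1/4 .
\]

Next, $w=v/z<0.9$ on $[z_1,R]$. Indeed $zw'=w+1/w-f$, so $f<2.012$ at a first point where $w=0.9$. But $v^2\le R^2-z^2$ forces $z<3R/4$ there, and by concavity $f\ge f_1-3h/4>2.02$.

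Regard $u,v,K$ as functions of $(z,R)$ and put $\mathcal E=R\partial_R+z\partial_z$. The functions $U=u-\mathcal Eu$ and $V=\mathcal Ev-v$ vanish at the tip, and
\[
U'=z|f_z|-\frac{zU}{u^2},\qquad V'=z|f_z|-\frac{zV}{v^2},\qquad (\mathcal EK)'=-z|f_z|N+\frac{fU}{u^2}-\frac{fV}{v^2}.
\]
So $U\ge V\ge0$ and $(V/z)'\le|f_z|-0.19\,V/v^2$. Since $\ell\le m/\varsigma$, \eqref{fail} gives $\mu\ell<1$. Therefore
\[
-\mathcal EK\le2\mu R\ell+\frac{f_1h}{0.19}<\frac12+\frac{f_1h}{0.19}.
\]
On the other hand $\lambda v<\frac32\eta v<\frac32$, so $zfN>\frac23f_1^2$. It follows that $-\mathcal EK/(zfN)<\frac16+0.497<\frac23$. Finally,
\[
RK_R=zfN+\mathcal EK,\qquad R\ell_R=\ell+z^2N+V-U\le N(z^2+\Pi).
\]
Thus $k=K_R/\ell_R>k_0/3$, contrary to \eqref{third}.
\end{proof}

\begin{lm}\label{const}
If $m>0$ and $K>j\ell>0$, then $j>\eta$, $0<\omega\le n<1$ and
\[
\zeta\big(\omega+\tfrac13[d-\omega]^+\big)\le0.7 .
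\]
If also $k\ge j$, then $\nu\le3.3+0.7\,k/j$.
\end{lm}

\begin{proof}
With $\theta=K/2$ we have $j\ell=2\sqrt\omega\sinh\theta$ and $\zeta+2=2\sqrt\omega\cosh\theta$. So $\sqrt\omega<\theta/\sinh\theta<1$, and \eqref{a1} gives $j>\eta$ and $n<1$. Moreover
\[
\zeta\omega\le2\theta^2(\theta\cosh\theta-\sinh\theta)/\sinh^3\theta\le0.7 .
\]
To see the last inequality, put $t=\theta^2$. The Taylor series of $\theta^{-3}\big(7\sinh^3\theta-20\theta^2(\theta\cosh\theta-\sinh\theta)\big)$ has positive coefficients from $t^2$ on, and its sum is at least
\[
7-\tfrac{19}6t+0.09t^2+0.07t^3+0.007t^4 .
\]
This is positive, as one sees by replacing $t^2,t^3,t^4$ by their tangents at $t=3$.

By \eqref{a1} and \eqref{a2}, $n-\omega=(1-\omega)^2/(1+\zeta-\omega)\le1/(1+\zeta)$ and
\[
\zeta(d+2\omega)=(1+n)(1-\omega)+\zeta\omega .
\]
The right side is at most $2$ if $\zeta\le3/2$, and at most $1+0.4+0.7$ otherwise. This proves the first bound.

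Finally, $\nu=2n(1+n)+\omega(n-3+\zeta)+\zeta\omega(k/j-1)$. The sum of the first two terms is at most $4$. This is clear if $\zeta\le2$, and for $\zeta>2$ we have $n<0.7$.
\end{proof}

We call a right arc \emph{admissible} if $\e<2/3$, $R^2\ge3\e$, and $m>0$, $j>f_0$ at the base.

\begin{lm}\label{right}
At the base of an admissible arc, $k>f_0$ and
\begin{equation}\label{R}
Dk>-\frac{k(3k+f_0)}{4f_0^2}\,D\Xi-\frac{k-f_0}4\Big[1-\frac kj\Big]^+ .
\end{equation}
\end{lm}

\begin{proof}
Let $\hat R=\max\{R,1\}$. By Lemma \ref{sign}{\bf(c)}, $3\e\le R^2+2R-2$, which is at most $R^3$ when $R\le1$. Also $\lambda_R/\mu\ge2+\frac23R\ge2+\frac23\sqrt{3\e}$. Since $\e<2/3$, this gives
\begin{equation}\label{74}
\lambda_R\ge\tfrac74f_0 .
\end{equation}
So $k>f_0$ at the base, and $Q$ vanishes at some $z_*\in(-1,0)$. On $[z_*,R)$ we have $S>0$ and $f_0<j<\lambda_R<k$, by \eqref{t2} and $S=Q-z(k-j)$. There $\tk>0$, $N_{\ell\ell}>0$, and Lemma \ref{const} applies.

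Take for $s$ the width at $z=0$, and mark values at $z=0$ by the subscript $0$ (except for the constant $f_0$). Then $\ell_s\ge1$, and $\ell_s$ increases with $|z|$.

\emph{Step 1: bounds for $z\ge0$.} Put $p=f_z(R)=2\mu(1+R)$ and $\phi=1-\eta/j$. One computes
\[
\tfrac\Pi z\phi'=1-(3+\xi)\phi+(1-\lambda/j)(1+\phi)\ge1-(3+\xi)\phi .
\]
Comparison with \eqref{t4} gives $0\le I\le p\min\{1/3,\phi\}$, and then $H\le p$. In particular
\[
\zeta I\le p(1-n)\le p .
\]
Next, $Q\le\Xi/2$. Indeed, by \eqref{t3} it suffices to show that
\[
(f-2f_z+2\lambda_R)/\mu=z^2-2z+2R-\e(1+2/R)\ge0\qquad(0\le z\le R).
\]
For $R\le1$ take $z=R$ and use $\e\le R^3/3$. For $R\ge1$ take $z=1$, and use $\e\le R^2/3$ if $R\le3$ and $\e<2/3$ otherwise. Thus $Q\eta=\zeta Q/\Xi\le\zeta/2$.

The function $A=z(f_z-H)/\Pi$ equals $-2\mu/3$ at the tip and satisfies
\[
\Pi A'=z(Q\eta I-2\mu)-\big(z(2+n)+mS+\Pi/z\big)A .
\]
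Since $Q\eta I-2\mu\le\mu(R-1)$, we obtain $(1+n)A\le\mu(\hat R-1)$.

\emph{Step 2: the value of $Dk$ at $z=0$.} Let $t=\Pi/(z^2+\Pi)$, so that $Q=t(zH-f)$. Apply $D$ to the equation for $H$ in \eqref{t4}, using \eqref{comm}, \eqref{w1} and \eqref{w2}. This gives
\[
\frac{(\ell_sDH)'}{\ell_s}=-zt\eta I\,DH-(1+n)A-Q\eta\big(\omega H+(d-\omega-(1+n)t)I\big).
\]
By Step 1 and Lemma \ref{const}, wherever $DH\le0$ the right side is at least $-\mu\rho$, where $\rho=0.7(1+R)+\hat R-1$. Also $\ell_sDH\to0$ at the tip, and $H=k$ at $z=0$. Hence $(Dk)_0\ge-\mu\rho\int_0^R\ell_s\dd z$.

Both $f$ and $\ell_s$ increase on $[0,R]$. So Chebyshev's inequality gives
\[
\Xi_0=\int_0^Rf\ell_s\dd z\ge\mu\bar\rho\int_0^R\ell_s\dd z,\qquad \bar\rho=\frac{R^2}3+R-\e\ge\max\Big\{R,\frac{R+2}3\Big\}.
\]
Therefore
\begin{equation}\label{z0}
(Dk)_0\ge-(1.7-0.3/\hat R)\,\Xi_0,\qquad \Xi_0\ge\mu R^2 .
\end{equation}

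\emph{Step 3: from $0$ to $z_*$.} Write $\gamma=-z$, $\mathcal K=k_\ell\ell_s^2$ and $\Omega=\Xi_\ell\ell_s^2$. By \eqref{comm},
\begin{equation}\label{KO}
\mathcal K'=-N_{\ell\ell}Q\ell_s^2,\qquad \Omega'=\gamma N_{\ell\ell}\Xi\ell_s^2 .
\end{equation}
So $(\mathcal K+\frac78\Omega)'=-N_{\ell\ell}\ell_sZ$, where $Z=(Q-\frac78\gamma\Xi)\ell_s$. We have $Z_0=\mu\e$ and
\[
-Z'=\ell_s\big(k-2\mu+2\mu\gamma+\tfrac78\Xi-\tfrac78\gamma|f|\big)>0 ,
\]
because $|f|\le\frac53\mu$. For $\gamma\le1/4$ we have $|f|\le\frac87\mu$. Since $\Xi\ell_s\ge\Xi_0-\gamma|f|\ell_s$, it follows that $-Z'\ge\mu(\frac78R^2+\frac23R)$ there. Put $\gamma_1=24\e/(R(21R+16))$. Our bounds on $\e$ give
\[
\gamma_1\le\frac14,\qquad \gamma_1\le\frac{8R}{37},\qquad \frac{\e\gamma_1}{R^4}\le\frac8{3\hat R(21\hat R+16)} .
\]
Thus $[Z]^+\le\mu\e[1-\gamma/\gamma_1]^+$.

Let $\gamma\le\min\{\gamma_1,|z_*|\}$. By \eqref{t1}, $\Pi_0\ge R^2/2$ and $\Pi\ge\Pi_0-\gamma^2\ge0.45R^2$. Also $(\ln(\ell_s/\ell))'\le2\gamma/\Pi$. Hence, by convexity in $\gamma^2$,
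\[
\frac{\ell_s}{\ell\Pi}\le\frac2{\ell_0R^2}\Big(1-\frac{2\gamma^2}{R^2}\Big)^{-2}\le\frac2{\ell_0R^2}\Big(1+0.217\frac{\gamma^2}{\gamma_1^2}\Big).
\]
Moreover $Q\le\mu\e$, so $k\le p+\mu\e\gamma_1/(0.45R^2)\le p+0.2\mu$. As $j>\mu$, Lemma \ref{const} gives
\[
\nu\le4.84+1.4R\le\tfrac{6.24}{37}(21\hat R+16).
\]
Integrating, we find
\[
\int_{z_*}^0N_{\ell\ell}\ell_s[Z]^+\dd z\le1.037\cdot\frac{6.24}{37}\cdot\frac8{3\hat R}\cdot\frac{\mu R^2}{\ell_0}\le\frac{0.47}{\hat R}\,\frac{\Xi_0}{\ell_0}.
\]
By \eqref{w2} and $n\ge\omega$, we have $D\Xi\ge\Xi$ along the whole arc. With \eqref{z0} and $1.87-\frac78<1$, we conclude that
\begin{equation}\label{zs}
\mathcal K+\tfrac78\Omega\ge-\Xi_0/\ell_0\qquad\text{at }z_* .
\end{equation}

\emph{Step 4: from $z_*$ to the base.} Here $N_{\ell\ell}$ may change sign. Put $\chi=-\ell_{ss}/\ell_s$, $\chi_u=-u_{ss}/u_s$ and $\chi_v=-v_{ss}/v_s$. Then
\begin{gather*}
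\chi=\alpha\chi_u+\ba\chi_v=\chi_u+v_s\tk,\qquad \chi_v-\chi_u=\tk\ell_s,\\
\chi'=\gamma N_{\ell\ell}\ell_s,\qquad \chi_u'=2\gamma u_s/u^3,\qquad \chi_v'=2\gamma v_s/v^3 .
\end{gather*}
So \eqref{KO} becomes $\mathcal K'=(k-\lambda)\ell_s\chi'$ and $\Omega'=\Xi\ell_s\chi'$.

The functions $\chi_u$, $\chi_v$ and $\ba$ increase along this part of the arc, and $\chi_v>\chi_u$ at $z_*$. Hence $\chi\ge\chi(z_*)$. Since $\Xi\ell_s$ is positive and decreasing, integration by parts gives $\Omega\ge\Omega(z_*)$.

By \eqref{w3}, $\chi'>0$ where $\tk\ge0$. So $\max\{\chi,\chi_u\}=\chi+v_s[-\tk]^+$ is increasing. Since $(k-\lambda)\ell_s$ increases from $0$, integration by parts gives
\[
\mathcal K\ge\mathcal K(z_*)-(k-\lambda)\ell_sv_s[-\tk]^+ .
\]
Combining these bounds with \eqref{zs}, we have at the base
\begin{equation}\label{base}
k_\ell+\tfrac78\Xi_\ell+(k-f_0)\ba[-\tk]^+\ge-\frac{\Xi_0}{\ell_0\ell_s^2}.
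\end{equation}

\emph{Step 5.} For $z\le0$ we have
\[
((k-f_0)\ell_s)'=\frac{\mu x(\beta-x)n\ell_s}\Pi\ge0,\qquad \Big(\ln\frac{\Xi\ell_s}\ell\Big)'=-\frac S\Xi\ge\min\{0,(\ln j)'\}.
\]
The function $j$ decreases from a value below $\lambda_R$ to a minimum above $f_0$, and then increases. So at the base, with $\tau=k/f_0-1$, \eqref{74} gives
\[
\frac{\Xi_0}{\ell_0\ell_s^2}\le\frac\Xi\ell\cdot\frac{\lambda_R}{f_0}\cdot\frac{k-f_0}{\lambda_R-f_0}\le\frac73\,\tau\,\Xi_\ell .
\]
If $\tk<0$, then $-\tk\le(j-\eta)(1-k/j)$, and
\[
\ell\ba(j-\eta)=\ba\big(\ell/u-\ba\ell^2/\Pi\big)\le v/(4u)\le1/4 .
\]
Thus \eqref{base} yields $Dk\ge-(\frac78+\frac73\tau)D\Xi-\frac14(k-f_0)[1-k/j]^+$. Finally, $\frac78+\frac73\tau<1+\frac74\tau+\frac34\tau^2$ for all $\tau$, and the right side equals $k(3k+f_0)/(4f_0^2)$.
\end{proof}

From now on, quantities with a subscript $\pm$ are evaluated at the base. We write $x=-r$ for the left tip of a crossing cycle.

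\begin{lm}\label{apri}
Let a crossing cycle of width $\ell_1$ have $K_+\le K_-$, and let $k_+\le k_-$ at some $\ell_*\ge\ell_1$. Then this cycle has $r+q<1$, all right arcs with $\ell\ge\ell_1$ are admissible, and $k_->f_0$ on $(0,\ell_*]$. In particular $\beta<5/3$.
\end{lm}

\begin{proof}
Let $x_+$ be the right tip of the cycle. If $r\ge x_+$, reflect the left arc in the origin. Since $|x|+q>|x|-1$, comparison in \eqref{uv} gives $u_->v_+$ and $v_->u_+$, which is impossible. So $r<x_+$. Then $x_+>\sqrt\beta$, since otherwise $M_+<0<M_-$.

By Lemma \ref{sign}{\bf(b)}, $k_-(\ell_*)\ge k_+(\ell_*)>0$. So the left arcs with $\ell\le\ell_*$ have $\lambda_R>0$, and the cycle has $r<\sqrt\beta$ and $m>0$. If $j_+\le f_0$ at $\ell_1$, then $S\ge0$ along the right arc, and Lemma \ref{sign} gives $K_+>K_-$. Hence $j_+(\ell_1)>f_0$, and $\lambda_R>f_0$ for all right arcs with $\ell\ge\ell_1$. These arcs have $k_+>f_0$. By \eqref{w1}, the inequalities $j_+>f_0$ and $m_+>0$ persist for $\ell\ge\ell_1$.

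Now $k_-(\ell_*)>f_0$, so Lemma \ref{left} gives $k_->f_0$ on $(0,\ell_*]$. Thus $(\beta-r^2)/(r+q)>\beta$, whence $r+q<1$ and
\[
G(-r)=\tfrac12+\tfrac12r^2+qr<1 .
\]
For $G\le G(-r)$ we have $F_-(G)\ge F(1-\sqrt{2G})$, because $q<1$ and $F$ decreases on $[-\sqrt\beta,0]$. As in \eqref{Fpm}, it follows that $F_->F_+$ if also $0<G<3\e/2$. Lemma \ref{fil} gives $\bar G\ge3\e/2$. Hence $\e<2/3$, and $R^2\ge3\e$ for the right arc.
\end{proof}

\begin{pro}\label{three}
There are at most three crossing cycles, counted with multiplicity.
\end{pro}

\begin{proof}
Write $\Delta X=X_+-X_-$. The derivative $m_\ell=(ve^K-u)/(ve^K+u)$ is a smooth function of $(\ell,m,K)$ with positive derivative in $K$. Hence there is a positive multiple $\Phi$ of $\Delta m$ such that $\Phi_\ell$ is a positive multiple of $\Delta K$.

Suppose that the assertion fails. By \eqref{inf}, $\Phi$ has four largest zeros $\ell_1\le\ell_2\le\ell_3\le\ell_4$, repeated by multiplicity. On $[\ell_1,\infty)$ it equals $\prod(\ell-\ell_i)$ times a smooth nonnegative function. So $\Delta K(\ell_1)\le0$. Let $\ell_a$ minimize $\Phi$ on $[\ell_1,\ell_2]$, and let $\ell_b$ maximize it on $[\ell_2,\ell_3]$. Then
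\begin{equation}\label{ab}
\Delta m\le0=\Delta K,\ \ \Delta k\ge0\ \text{ at }\ell_a;\qquad \Delta m\ge0=\Delta K,\ \ \Delta k\le0\ \text{ at }\ell_b .
\end{equation}
If $\ell_a=\ell_b$, then $\ell_1=\ell_2=\ell_3$, and moreover $\Delta k_\ell\le0$ at this point. By Lemma \ref{apri}, Lemmas \ref{left} and \ref{right} apply on $[\ell_1,\ell_b]$.

\emph{We first show that $j_+<\Lambda$ on $[\ell_1,\ell_b]$.} At $\ell_1$ we have $j_+\le j_-<\Lambda$. Suppose that $j_+$ has a maximum $\bar\Lambda\ge\Lambda$, attained at $\ell_c>\ell_1$. There $k_+\ge j_+$ by \eqref{w1}. So
\[
\Theta=1/\bar\Lambda+\Xi_+/f_0^2-1/k_+
\]
is positive at $\ell_c$. At a zero of $\Theta$ we have $1-k/j\le k\Xi/f_0^2\le kD\Xi/f_0^2$ on the right arc. Then \eqref{R} gives $Dk>-k^2D\Xi/f_0^2$, that is, $\Theta_\ell>0$. Hence $\Theta(\ell_b)>0$.

We claim on the other hand that at $\ell_b$
\begin{equation}\label{claim}
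\frac1{\bar\Lambda}+\frac{\Xi_+}{f_0^2}\le\frac1\Lambda+\frac{\Lambda\Pi_-}{f_0^2}.
\end{equation}
Since $\Pi_+\le\Pi_-$, this is clear if $j_+\le\Lambda$. Otherwise keep $\ell$ and $K$ fixed and let $m$ increase from $m_-$ to $m_+$. We have
\[
\frac1j=v+\frac\ell{e^K-1},\qquad \omega=\frac{e^K\ell^2}{(u+ve^K)^2},\qquad \frac{\partial\Xi}{\partial m}=\frac{1-\omega}2 .
\]
So $j$ and $\omega$ increase, $\Pi$ decreases, and $1-\omega\le f_0^2$ by Lemma \ref{left}. Thus $1/j+\Xi/f_0^2$ does not increase. Comparing the end value with the value where $j=\Lambda$ proves \eqref{claim}. As $c_-\ge q^{-2}$, the right side of \eqref{claim} is at most $1/k_-\le1/k_+$. So $\Theta(\ell_b)\le0$, a contradiction.

\emph{Now suppose that $c_+=c_-$ at a point of $[\ell_1,\ell_b]$.} Then $c_+\ge q^{-2}$. So on the right arc $t=1-k/\Lambda$ satisfies $t\ge k\Lambda\Pi/f_0^2$ and $t\ge[1-k/j]^+$. Also $D\Xi\le(1+n)\Lambda\Pi$ by \eqref{w2}. Hence \eqref{R} gives $Dk>-(1+n)kt$, which means $(c_+)_\ell<0$. By Lemma \ref{left}, $\Delta c$ has a negative derivative at each of its zeros.

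But $m_\pm>0$ and $\Pi=(\ell^2-m^2)/4$, so \eqref{ab} gives $\Delta c(\ell_a)\le0\le\Delta c(\ell_b)$. This is impossible if $\ell_a<\ell_b$. If $\ell_a=\ell_b$, the values of $k$, $\Pi$ and $\Pi_\ell$ agree on the two sides. Then $\Delta c_\ell<0$ means $\Delta k_\ell>0$, again a contradiction.
\end{proof}

We call a crossing cycle \emph{critical} if $K_+=K_-$ and $k_+\le k_-$. By Lemma \ref{apri}, a critical cycle has $\beta<5/3$ and $r+q<1$.

\begin{lm}\label{crit}
If \eqref{sc} has a cycle that is not hyperbolic and stable, then it has a critical cycle for the same $\mu,q$ and some $\beta_1\ge\beta$.
\end{lm}

\begin{proof}
By Proposition \ref{small} the cycle is crossing. The parameter $\beta$ rotates the field \cite{Duff}, since $\partial_\beta(\mathrm dy/\mathrm dx)=\mu>0$. So cycles for different $\beta$ are disjoint, and $\partial_\beta\Delta m<0$ at a cycle. The cycle therefore lies on an analytic curve $\beta=\mathcal B(\ell)$ of nested cycles, and $\mathcal B_\ell$ has the sign of $\Delta K$.

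Follow this curve inwards as long as $\Delta K\le0$. Then $\beta$ does not decrease. It is bounded, because the right tip satisfies $x_+>\sqrt\beta$, as in the proof of Lemma \ref{apri}. A limit of these nested cycles is a closed orbit. It is not grazing, since $\Delta K>0$ near a grazing cycle. So the process stops at some $\ell>0$ with $\mathcal B_\ell=0$ and $\mathcal B_{\ell\ell}\le0$. This cycle is critical.
\end{proof}

\begin{lm}\label{large}
Consider a sequence of crossing cycles with $\mu\to\infty$, $1<\beta\le2$, $q\to q_*\in(0,1]$ and $r\to r_*<1$. Then $(K_--K_+)/\mu^2\to\mathcal J(q_*,r_*)$.
\end{lm}

\begin{proof}
Below, $c$ and $C$ denote positive constants. On the left arc $f\ge c\mu$. So \eqref{uv} gives $v=O(1/\mu)$ and $u^2\ge R^2-z^2$. Using $z/v=f+v'$ and integrating by parts, we obtain
\[
u_-=F(-r)+O(1),\qquad K_-=\mu^2\int_0^r\frac{(\beta-x^2)^2}{x+q}\dd x+O(\mu).
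\]

On the right arc $R\ge\sqrt3-1$ by Lemma \ref{sign}{\bf(c)}, and $u^2\ge1-z^2$ for $z\le0$. Hence $F(R+1)\le u_++1$, and $R$ is bounded. If $v>1/f_0$ at some $z\le0$, then $v$ increases from there to the base. So $v=O(1/\mu)$ for $z\le0$. For $z\ge0$ we have $v'\ge-f$, which gives $v\ge c\mu\e^2$ at $z=0$. Thus $\e=O(1/\mu)$, and then $v=O(1)$ on the whole arc.

Also $u\ge c\mu$ on $[0,R/2]$ and $u^2\ge R^2-z^2$ on $[R/2,R]$. Therefore $\int\mathrm dz/u=O(1)$. It follows that $\int(f/u)\dd z=O(\mu)$ and $u_+=F(R+1)+O(1)$, so $R+1\to X(r_*)$.

We claim that $T=\int\mathrm dz/v=O(\mu)$. On $|z|\ge1/4$ this follows from $z/v=f+v'$. For $z\ge0$ we have $vv'\ge z(1-\mu(R+2)v)$, so $v\ge c/\mu$ on $[0,1/4]$. For $z\le0$ we have $vv'\ge z$, so a bound of this form persists for $|z|\le c/\mu$. Beyond that, $|f|\le C\mu|z|$. If $v<1/(2C\mu)$ at such a point with $|z|\le1/4$, then $vv'\le z/2$ from there on, and $v$ vanishes before the base. This proves the claim.

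Finally, $f=\mu z(z+2)-\mu\e$ gives
\[
\int\frac fv\dd z=\mu\int(z+2)(f+v')\dd z-\mu\e T=\mu^2\int_0^{R+1}(x+1)(x^2-\beta)\dd x+O(\mu).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{mr1} and \ref{mr2}}

\noindent{\bf Proof of Theorem \ref{mr1}.}
Proposition \ref{small} gives the nonexistence statement and the assertions on small and grazing cycles. Let $\beta>1$. By Propositions \ref{small} and \ref{three}, the total multiplicity is at most four. Orbits move outwards near the equilibrium and inwards near infinity, and the direction changes exactly at the cycles of odd multiplicity. So the total multiplicity is one or three. This proves {\bf(a)} and {\bf(b)}. If $\beta\ge5/3$, Lemmas \ref{apri} and \ref{crit} show that every cycle is hyperbolic and stable. This proves {\bf(c)}.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{mr2}.}
By Theorem \ref{mr1}{\bf(b)}, the cycle is unique if all cycles are hyperbolic and stable, and a hyperbolic unstable cycle is always one of three hyperbolic cycles.

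{\bf(a)} If $a_0$ is unbounded, Lemma \ref{crit} gives critical cycles with $q\to1$, hence with $r\to0$. Pass to a subsequence on which $\beta\to\beta_*$ and $\mu\to\mu_*\in[0,\infty]$. Since $\mathcal J(q,0)=-3/4$, Lemma \ref{large} excludes $\mu_*=\infty$. So $\ell$, $K_-/\mu$ and $M_-/\mu$ tend to $0$. The right arcs then converge to a closed orbit through the origin on which
\[
\oint(x^2-\beta_*)\dd t=\oint(x^2-\beta_*)y^2\dd t=0 .
\]
For $\mu_*>0$ this contradicts Proposition \ref{small}. For $\mu_*=0$ the orbit is $x=1-\cos t$, and the two equations give $\beta_*=3/2$ and $\beta_*=5/4$, which is absurd.

{\bf(b)} Here $q=1/6$. For $\mu=0$, let $\Gamma$ be the oval through $(0,\pm\sigma)$ with $\sigma=1/4$. As $\mu\to0$, at width $2\sigma$,
\[
\frac{\Delta M}\mu\to\iint_{{\rm int}\,\Gamma}(x^2-\beta)\dd x\dd y,\qquad \frac{\Delta K}\mu\to\oint_\Gamma(x^2-\beta)\dd t .
\]
By the implicit function theorem there is a cycle of this width, with $\beta$ tending to the mean of $x^2$ over the interior of $\Gamma$. Put $\theta_p=\arctan(\sigma/p)$, and write $[h_p]=h_q-h_1$. The interior of $\Gamma$ contains the disc with centre $(1,0)$ and squared radius $17/16$. Direct integration gives
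\begin{gather*}
\iint\mathrm dx\dd y=\tfrac{17}{16}\pi+\big[(p^2+\sigma^2)\theta_p-p\sigma\big]<3.375,\qquad \iint x^2\dd x\dd y\ge\tfrac{17}{16}\cdot\tfrac{81}{64}\pi>4.224,\\
\oint\mathrm dt=2\pi+2[\theta_p]>7.75,\qquad \oint x^2\dd t=\tfrac{49}{16}\pi+\big[(3p^2+\sigma^2)\theta_p-3p\sigma\big]<9.64 .
\end{gather*}
So the area mean of $x^2$ exceeds $5/4$, and the time mean is less than $5/4$. Hence $\Delta K<0$ for small $\mu$, and the cycle is hyperbolic and unstable.

{\bf(c)} The function $\max_r\mathcal J(q,r)$ is continuous and nonincreasing in $q$. It decreases strictly where it exceeds $-3/4$, and it tends to $+\infty$ as $q\to0$. Since $(X^2-1)X_r=1-r^2$ and $X\ge\sqrt3$,
\[
\mathcal J_r=(1-r^2)\Big(\frac{1-r^2}{r+q}-X-1\Big)\le\Big[\frac1{r+q}-1-\sqrt3\Big]^+ .
\]
For $q=1/11$ and $p=(1+\sqrt3)q$, this gives $\mathcal J\le p-\ln p-7/4<0$. So $q_\infty$ exists, is unique and lies in $(0,1/11)$. Equivalently, $1<a_\infty<6/5$.

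If $\limsup_{\delta\to\infty}a_0(\delta)>a_\infty$, Lemma \ref{crit} gives critical cycles with $\mu\to\infty$, $q\to q_*>q_\infty$ and $r\to r_*\le1-q_*$. Then $\mathcal J(q_*,r_*)=0$ by Lemma \ref{large}, which is impossible.

Conversely, let $q<q_\infty$ and fix $r\in(0,1)$ with $\mathcal J(q,r)>0$. For $\beta\in[1,2]$ follow the orbit of $(-r,0)$ for one turn. Its end point on the $x$-axis depends continuously on $\beta$. For $\beta=1$ it lies to the right of $-r$, since orbits are bounded and none is closed. For $\beta=2$ and large $\mu$, the orbit passes $x=\sqrt2$, and by \eqref{uv} it returns to $x=0$ with $v$ of order at least $\mu$. The left arc with tip $-r$ has $v=O(1/\mu)$, so the end point lies to the left of $-r$. Hence some $\beta\in(1,2)$ gives a cycle through $(-r,0)$. By Lemma \ref{large} it has $K_->K_+$ for large $\mu$, so it is hyperbolic and unstable. This proves the last assertion, and also $\liminf_{\delta\to\infty}a_0(\delta)\ge a_\infty$.\hfill$\Box$

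\section{Conclusions}

For all parameters in $\mathcal G$, system \eqref{SD} has at most three limit cycles counted with multiplicity, and Theorem \ref{mr1} lists their possible configurations. The bifurcation diagram for small damping does not persist for large damping. For example, at $a=7/5$ three cycles occur for small $\delta$, while for large $\delta$ there is at most one cycle for every $b$.

We have not determined the whole diagram for intermediate $\delta$. We expect that three cycles occur for every $a<a_0(\delta)$, that the corresponding values of $b$ form a single interval, and that $a_0(\delta)$ is decreasing. These statements are not proved here. They would require control of the way in which $a$, $b$ and $\delta$ unfold a triple cycle.

\begin{thebibliography}{99}
\bibitem{CCT} C. Cao, H. Chen, Y. Tang, New criteria for upper bounds on the number of limit cycles in Li\'enard systems, arXiv:2610.30417.
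\bibitem{Cao06} Q. Cao, M. Wiercigroch, E. E. Pavlovskaia, C. Grebogi, J. M. T. Thompson, Archetypal oscillator for smooth and discontinuous dynamics, Phys. Rev. E 74 (2006), 046218.
\bibitem{CF} V. Carmona, F. Fern\'andez-S\'anchez, Integral characterization for Poincar\'e half-maps in planar linear systems, J. Differential Equations 305 (2021), 319--346.
\bibitem{CCTW} X. Cen, H. Chen, Y. Tang, Z. Wang, The discontinuous limit case of an archetypal oscillator with constant excitation and van der Pol damping: A single equilibrium, arXiv:2511.01922.
\bibitem{Chen} H. Chen, Global analysis on the discontinuous limit case of a smooth oscillator, Internat. J. Bifur. Chaos 26 (2016), 1650061.
\bibitem{CLT} H. Chen, J. Llibre, Y. Tang, Global dynamics of a SD oscillator, Nonlinear Dynam. 91 (2018), 1755--1777.
\bibitem{CTW} H. Chen, Y. Tang, Z. Wang, The discontinuous limit case of an archetypal oscillator with a constant excitation and van der Pol damping, Phys. D 438 (2022), 133362.
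\bibitem{Duff} G. F. D. Duff, Limit-cycles and rotated vector fields, Ann. of Math. 57 (1953), 15--31.
\bibitem{DRs} F. Dumortier, R. Roussarie, Canard cycles and center manifolds, Mem. Amer. Math. Soc. 121 (1996), no. 577.
\bibitem{DR} F. Dumortier, C. Rousseau, Cubic Li\'enard equations with linear damping, Nonlinearity 3 (1990), 1015--1039.
\bibitem{Feng} K. Feng, A sharp bound on limit cycles of odd septic Li\'enard systems, arXiv:2612.20601.
\bibitem{OA} OpenAI, Two limit cycles for quintic Li\'enard systems, preprint, 2026, github.com/openai/math.
\bibitem{ZDHD} Z. Zhang, T. Ding, W. Huang, Z. Dong, Qualitative Theory of Differential Equations, Transl. Math. Monogr. 101, Amer. Math. Soc., 1992.
\end{thebibliography}

\end{document}
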